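\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\oa}{\bar\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\hT}{\widehat T}
\newcommand{\hR}{\widehat R}
\newcommand{\fpl}{\widehat f^{\,\mathrm{pl}}}
\newcommand{\fco}{\widehat f^{\,\mathrm{co}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\bf Nonparametric Instrumental Regression\\ with Observed Covariates:\\
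The Minimax Rate Under Partial Smoothing Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax $L^2$ rate of nonparametric instrumental variable regression with
observed covariates, a model that also describes the bridge functions of proximal causal
inference. Its conditional expectation operator smooths in the endogenous regressor but not in
the covariates. The degree of smoothing is bracketed by two exponents, and the best known upper
and lower bounds differ by a power of the sample size even when these exponents agree. We close
this gap, without logarithmic factors. For equal exponents the known lower bound is the true
rate. For unequal exponents the worst-case rate lies strictly between the two known bounds, and
uniform consistency is impossible once the difference of the exponents reaches the smoothness of
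the target. Our estimator inverts the operator in a Hilbert scale that ignores the covariates and
in which the target is deliberately misspecified. It smooths in the covariates only afterwards.
With a residual correction, it attains the rate from a single sample under an explicit
regularity condition on the first stage. We also show that series least squares with a known
first stage cannot be tuned to be optimal, and we extend the upper bound to models without
identification.
\end{abstract}

\section{Introduction}
An instrument is seldom credible unless other variables are held fixed: household
characteristics in a demand system, age and region in a wage equation, or medical history in a
clinical study. These observed covariates $O$ enter the structural function together with the
endogenous regressor $X$, and they enter the conditioning set together with the instrument $Z$.
The resulting model is
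\begin{equation}\label{eq:model}
  Y=f_0(X,O)+U,\qquad \E[\,U\mid Z,O\,]=0 .
\end{equation}
Nonparametric instrumental variable (NPIV) regression was posed in this form in \cite{NP}. The
same equation defines the outcome bridge function of proximal causal inference
\cite{MGT,Mastouri,Bozkurt}. There $X$ and $Z$ are two proxies of a hidden confounder and $O$
contains the treatment, so that $O$ is never absent. We ask how fast $f_0$ can be estimated in
$L^2$.

\paragraph{IV regression without covariates.}
When $O$ is absent, the conditional expectation operator is typically compact. Sieve and Tikhonov
estimators are studied in \cite{NP,HH,BCK,DFFR}, and minimax rates are known under link conditions
\cite{CR,CC}. Two-stage kernel estimators \cite{SSG} are also rate optimal \cite{MLCG}.

\paragraph{IV regression with covariates.}
In \eqref{eq:model} the operator fixes every function of $O$, so it is not compact. Covariates are
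treated in \cite{HH} by smoothing in $O$ before inverting, under conditions on the singular system
at each value of $O$, and are also discussed in \cite{CC}. The closest work is that of Shen, Chen,
Meunier, Steinwart, Gretton and Li \cite{Shen}. They describe the operator by an exponent
$\eta_0$ of ill-posedness at low frequencies in $x$ and an exponent $\eta_1\le\eta_0$ of
contractivity at high frequencies in $x$. Let $f_0$ have Besov smoothness $s_x$ in
$x\in[0,1]^{d_x}$ and $s_o$ in $o\in[0,1]^{d_o}$, and set
\[
  \alpha:=s_x/d_x,\qquad \beta:=s_o/d_o,\qquad \oa:=\alpha+\eta_1-\eta_0 .
\]
Up to logarithms, they obtain the lower bound $n^{-1/\kappa_{\rm low}}$ and, for a Gaussian kernel
estimator with a sufficiently large first-stage sample, the upper bound
$n^{-1/\kappa_{\rm up}}$. In our notation,
\[
  \kappa_{\rm low}=2+\frac1\alpha+\frac1\beta+\frac{2\eta_1}{\alpha},\qquad
  \kappa_{\rm up}=2+\frac1{\oa}+\frac{\alpha+\eta_1}{\oa\beta}+\frac{2\eta_0}{\oa}.
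\]
These differ even if $\eta_0=\eta_1>0$. The authors trace the gap to tuning for the projected
risk and leave it open. We know of no later work that closes it.

\paragraph{Regularisation in Hilbert scales.}
A penalty that is too strong for the target can still give optimal rates \cite{Natterer,NPT,HM}.
Baquet and Van Bever \cite{BVB} bring this to instrumental regression with outcomes in a Hilbert
space. They view the second stage as regularisation in a Hilbert scale whose generator acts as the
identity on the outcome space. They handle a misspecified target by comparing it with a spectral
truncation, and they identify the limit when the operator is not injective. They do not consider
covariates. We take their viewpoint and their truncation argument, and let the square-integrable
functions of $o$ play the role of their outcome space.

\paragraph{Contributions.}
We show that the minimax rate is
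\begin{equation}\label{eq:rate}
  \eps_n:=n^{-1/\kappa},\qquad
  \kappa:=2+\frac1\alpha+\frac1\beta+\frac{2\eta_0}{\oa},
\end{equation}
if $\oa>0$, and that no estimator is uniformly consistent if $\oa\le0$. One always has
$\kappa<\kappa_{\rm up}$, and $\kappa>\kappa_{\rm low}$ unless $\eta_0=\eta_1$. For equal exponents
the rate is minimax at every design, that is, for every admissible law of $(X,Z,O)$. For unequal
exponents it is minimax in the worst case over designs, as we show by constructing least
favourable designs for the trigonometric basis. We state the smoothing conditions in an
orthonormal basis of the cube, whereas \cite{Shen} use the Fourier transform on $\R^{d_x}$. Our
upper bound holds in both formulations (Remark~\ref{rem:euclid}).

The operator need not be known. A single sample suffices if the first stage is moderately
smooth, because after a residual correction the first-stage error only has to be smaller than
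the weakest singular values being inverted. We further prove that, for equal exponents, series
least squares with a known first stage cannot improve on $n^{-1/\kappa_{\rm up}}$. Finally, we
extend the upper bound to the solution selected in \cite{BVB} when identification fails.

Two other ingredients have precedents. Inverting first and smoothing second is the order used in
\cite{Donoho,NCB}. Our correction is a stochastic form of iterative refinement, with geometrically
growing batches as in \cite{FGKS}.

\paragraph{Organisation of the paper.}
Section~\ref{sec:not} fixes the notation and Section~\ref{sec:model} describes the model and the
estimator. Section~\ref{sec:scale} bounds the regularisation error, and Section~\ref{sec:sel}
treats models without identification. Section~\ref{sec:rates} contains the upper bound
(Theorem~\ref{th:upper} and Corollary~\ref{cor:rates}), the lower bound (Theorem~\ref{th:lower})
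and two examples. Section~\ref{sec:concl} concludes. Appendix~\ref{app:scale} contains the
deterministic analysis, Appendix~\ref{app:design} the least favourable designs,
Appendix~\ref{app:impl} the matrix form of the estimator, and Appendix~\ref{app:proofs} the
remaining proofs.

\section{Notations}\label{sec:not}
The variables $X$, $Z$ and $O$ take values in the unit cubes $E_X$, $E_Z$ and $E_O$, of dimensions
$d_x,d_z,d_o\ge1$. Set $H:=L^2(E_X\times E_O)$ and $G:=L^2(E_Z\times E_O)$, with Lebesgue measure.
We write $\norm\cdot$ for $L^2$ norms and operator norms, and $\mathcal R(A)$ and $\mathcal N(A)$
for the range and kernel of an operator $A$. The relation $a\lesssim b$ means $a\le Cb$, where $C$
depends only on the constants in the assumptions and on the order $s$ of the penalty. We write
$a\asymp b$ if $a\lesssim b\lesssim a$.

Let $(e_j)_{j\ge1}$, $(b_l)_{l\ge1}$ and $(w_k)_{k\ge1}$ be orthonormal bases of $L^2(E_X)$,
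$L^2(E_Z)$ and $L^2(E_O)$. Let $P_J$, $S_L$ and $Q_K$ be the projections onto their first $J$, $L$
and $K$ elements. Each acts on its own variable only, so that $P_J$ has infinite rank on $H$. Set
$\varphi_{jk}(x,o):=e_j(x)w_k(o)$. We assume that, for some $c_b\ge1$,
\begin{equation}\label{eq:basis}
  \sum_{j\le J}e_j(x)^2\le c_bJ,\qquad |e_j(x)-e_j(x')|\le c_b\,j^{c_b}|x-x'|^{1/c_b},
\end{equation}
and likewise for the other two bases. This holds for the trigonometric and cosine bases ordered by
frequency, and for smooth boundary-corrected wavelets ordered by level.

For $\alpha,\beta,M>0$, let $\F$ be the set of $f\in H$ such that
\[
  \norm f_\infty\le M,\qquad \norm{(\Id-P_J)f}\le MJ^{-\alpha},\qquad
  \norm{(\Id-Q_K)f}\le MK^{-\beta}\qquad\text{for all }J,K\ge1 .
\]
For sufficiently regular wavelets, $\F$ is, up to the value of $M$, the intersection of a ball of
$L^\infty$ with a ball of the anisotropic Besov space $B^{s_x,s_o}_{2,\infty}$. The trigonometric
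bases give its periodic version.

\section{Model Description}\label{sec:model}
We assume \eqref{eq:model} throughout, together with the following.

\begin{assumption}\label{ass:target}
$f_0\in\F$ and $\E[U^2\mid Z,O]\le\sigma^2$ almost surely, for some $\sigma>0$.
\end{assumption}

\begin{assumption}\label{ass:dens}
The pairs $(X,O)$ and $(Z,O)$ have densities $p_{XO}$ and $p_{ZO}$ with values in $[1/c_p,c_p]$.
\end{assumption}

Let $\T f:=\E[f(X,O)\mid Z,O]$ and $Tf:=p_{ZO}\,\T f$. Then $T:H\to G$ satisfies
$\norm T\le c_p$ and
\begin{equation}\label{eq:T}
  \langle Tf,\psi\rangle=\E[f(X,O)\psi(Z,O)],\qquad f\in H,\ \psi\in G .
\end{equation}
The operator acts separately at each value of the covariates: $(Tf)(\cdot,o)=T_of(\cdot,o)$, where
$\langle T_ov,\psi\rangle=p_O(o)\,\E[v(X)\psi(Z)\mid O=o]$.

\begin{assumption}[Partial smoothing]\label{ass:link}
There are $\eta_0\ge\eta_1>0$ and $c_0,c_1>0$ such that, for all $J\ge1$,
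\begin{align}
  \norm v&\le c_0J^{\eta_0}\norm{Tv} &&\text{for all }v\in\mathcal R(P_J),\label{eq:L}\\
  \norm{Tv}&\le c_1J^{-\eta_1}\norm v &&\text{for all }v\in\mathcal N(P_J).\label{eq:U}
\end{align}
\end{assumption}
These are the series versions of the two conditions of \cite{Shen}, which are related to the sieve
measure of ill-posedness and the stability condition of \cite{BCK}. By Assumption~\ref{ass:dens},
only the constants change if they are stated for $\T$ in the $L^2$ norms of the data distribution.

We observe a first sample $\{(\overline X_i,\overline Z_i,\overline O_i)\}_{i=1}^m$ and an
independent second sample $\{(Y_i,X_i,Z_i,O_i)\}_{i=1}^n$, both i.i.d. We call the second sample
\emph{unpaired} if the $X_i$ are missing, as in \cite{SSG,Shen,BVB}.

\paragraph{Stage 1}
Partition $E_O$ into cubes $C$ of side $h$. For some $r>0$, let $(\pi_{C,q})_q$ be an orthonormal
basis in $L^2(C)$ of the polynomials of degree less than $r$, extended by zero. With
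$\mathbf e:=(e_1,\dots,e_L)^\top$ and $\mathbf b:=(b_1,\dots,b_L)^\top$, set
\[
  \hT_o:=\sum_{C,q}\pi_{C,q}(o)\,\widehat A_{C,q},\qquad
  \widehat A_{C,q}:=\frac1m\sum_{i=1}^m\pi_{C,q}(\overline O_i)\,
  \mathbf b(\overline Z_i)\,\mathbf e(\overline X_i)^\top .
\]
We identify this matrix with an operator from $L^2(E_X)$ to $L^2(E_Z)$ and define
$(\hT f)(\cdot,o):=\hT_of(\cdot,o)$. If the design is known, we take $\hT:=T$ instead.

\paragraph{Stage 2}
Let $B$ be the self-adjoint operator on $H$ with $B\varphi_{jk}=j\varphi_{jk}$. Fix $s>\alpha$ and
let $H_s$ be the domain of $B^s$, with norm $\norm v_s:=\norm{B^sv}$. For an integer $\Lambda\ge1$
and a bounded operator $S:H\to G$, define the linear map $R_S:G\to H$ by
\begin{equation}\label{eq:R}
  R_Sy:=\arg\min_{v\in H_s}\big\{\norm{Sv-y}^2+\lambda\norm v_s^2\big\},\qquad
  \lambda:=\Lambda^{-2(s+\eta_1)},
\end{equation}
and set $\hR:=R_{\hT}$. Let $[\,\cdot\,]_M$ denote pointwise clipping to $[-M,M]$. For a bounded
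function $g$ and a set of indices $I\subseteq\{1,\dots,n\}$, let
\begin{equation}\label{eq:step}
  \Gamma_I(g):=\Big[P_JQ_K\hR\hT g+\sum_{j\le J,\,k\le K}\frac{\varphi_{jk}}{|I|}
  \sum_{i\in I}\big(Y_i-g(X_i,O_i)\big)(\hR^*\varphi_{jk})(Z_i,O_i)\Big]_M .
\end{equation}
The \emph{plug-in estimator} is $\fpl:=\Gamma_{\{1,\dots,n\}}(0)$. It can be computed from an
unpaired sample. The \emph{corrected estimator} is $\fco:=f^{(\tau)}$, where
$\tau:=\lfloor\log_2(n+1)\rfloor$ and
\[
  f^{(0)}:=0,\qquad f^{(t)}:=\Gamma_{I_t}(f^{(t-1)}),\qquad I_t:=\{2^{t-1},\dots,2^t-1\}.
\]

\section{The second stage as a Hilbert scale regularisation method}\label{sec:scale}
The map $R_S$ is Tikhonov regularisation in the Hilbert scale generated by $B$. The generator is
the identity in $o$, so the inversion imposes no smoothness in the covariates. That smoothness is
used only by the projection $Q_K$, which comes after the inversion. Its approximation error is
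therefore not amplified by the ill-posedness.

Since $s>\alpha$, the target does not in general belong to $H_s$. This misspecification is useful.
It allows the regularisation error to be bounded from Assumption~\ref{ass:link} alone, with no
source condition relative to $T$ and no logarithmic loss on $\F$.

\begin{proposition}\label{prop:reg}
Let Assumption~\ref{ass:link} hold. There is a constant $c_*>0$ such that every $S$ with
$\norm{S-T}\le c_*\Lambda^{-\eta_0}$ satisfies
\[
  \norm{R_S}\lesssim\Lambda^{\eta_0},\qquad \norm{R_S}\,\norm{S-T}\le\tfrac14,\qquad
  \sup_{f\in\F}\norm{R_SSf-f}\lesssim\Lambda^{-\oa}.
\]
\end{proposition}
Taking $S=T$ and letting $\Lambda\to\infty$ shows that $f_0$ is identified within $\F$ if $\oa>0$.

\section{Selected solution without identification}\label{sec:sel}
Bridge functions need not be unique, in which case \eqref{eq:L} may fail. Let $W$ be the orthogonal
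complement of $\mathcal N(T)\cap H_s$ in $H_s$, and let $\Pi$ be the $H_s$-orthogonal projection
onto $W$. As in \cite{MLCG,BVB}, we may impose a lower link condition on $W$ only.

\begin{assumption}\label{ass:nonid}
For some $\eta>0$, condition \eqref{eq:U} holds with $\eta_1=\eta$, and
$\norm{B^{-\eta}v}\le c_0\norm{Tv}$ for all $v\in W$. In this case we set $\eta_0:=\eta$.
\end{assumption}

\begin{proposition}\label{prop:sel}
Let Assumption~\ref{ass:nonid} hold and let $f_0\in\F$. Then
$f^\dagger:=\lim_{\Lambda\to\infty}\Pi P_\Lambda f_0$ exists in $H$, satisfies $Tf^\dagger=Tf_0$,
and depends on $f_0$ only through $Tf_0$. Moreover,
\[
  \norm{R_T}\lesssim\Lambda^{\eta},\qquad \norm{R_TTf_0-f^\dagger}\lesssim\Lambda^{-\alpha}.
\]
\end{proposition}
Whenever $\Pi$ has a bounded extension $\overline\Pi$ to $H$, we have
$f^\dagger=\overline\Pi f_0$, the solution selected in \cite{BVB}.

\section{Convergence rates}\label{sec:rates}
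We begin with a non-asymptotic bound that is valid for any first-stage estimator.

\begin{theorem}\label{th:upper}
Let Assumptions~\ref{ass:target}--\ref{ass:link} hold with $\oa>0$. Let $\hT:H\to G$ be bounded and
independent of the second sample, and set $\delta:=\norm{\hT-T}$. For all integers
$J,K,\Lambda\ge1$, on the event $\{\delta\le c_*\Lambda^{-\eta_0}\}$,
\[
  \E\big[\norm{\fco-f_0}^2\,\big|\,\hT\big]\lesssim
  J^{-2\alpha}+K^{-2\beta}+\Lambda^{-2\oa}+\frac{JK\Lambda^{2\eta_0}}{n}.
\]
The same bound holds for $\fpl$ with the additional term $\delta^2\Lambda^{2\eta_0}$.
\end{theorem}

The four terms are all of order $\eps_n^2$, with $\eps_n$ as in \eqref{eq:rate}, for
\begin{equation}\label{eq:tuning}
  J=\lceil\eps_n^{-1/\alpha}\rceil,\qquad K=\lceil\eps_n^{-1/\beta}\rceil,\qquad
  \Lambda=\lceil\eps_n^{-1/\oa}\rceil .
\end{equation}
If $\eta_0>\eta_1$, then $\Lambda$ is of larger order than $J$: the estimator inverts at a finer
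resolution than the one it reports. To bound $\delta$ we need some regularity of the design.

\begin{assumption}\label{ass:stage1}
There are $\gamma,r,c_2>0$ such that, for every $o\in E_O$,
\begin{enumerate}[label=(\roman*)]
\item $\norm{T_o-S_LT_oP_L}\le c_2L^{-\gamma}$ for all $L\ge1$;
\item some operator-valued polynomial $\wp_o$ of degree less than $r$ satisfies
$\norm{T_{o'}-\wp_o(o')}\le c_2|o'-o|^r$ for all $o'\in E_O$.
\end{enumerate}
\end{assumption}
Part (ii) says that $o\mapsto T_o$ is $r$-H\"older. Given \eqref{eq:U}, part (i) holds with
$\gamma=\min\{\eta_1,\gamma_z\}$ if $\norm{(\Id-S_L)T_o}\lesssim L^{-\gamma_z}$.

\begin{proposition}\label{prop:stage1}
Let Assumptions~\ref{ass:dens} and~\ref{ass:stage1} hold, let $m\ge3$, and set
\[
  \zeta:=\frac1\gamma+\frac{d_o}{r},\qquad \delta_m:=\Big(\frac{\ln m}{m}\Big)^{1/(2+\zeta)},\qquad
  L:=\lceil\delta_m^{-1/\gamma}\rceil,\qquad h:=1/\lceil\delta_m^{-1/r}\rceil .
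\]
Then $\norm{\hT-T}\lesssim\delta_m$ with probability at least $1-1/m$.
\end{proposition}

\begin{corollary}\label{cor:rates}
Let Assumptions~\ref{ass:target}--\ref{ass:link} hold with $\oa>0$, and choose the parameters as in
\eqref{eq:tuning} and Proposition~\ref{prop:stage1}. Then $\E\norm{\widehat f-f_0}^2\lesssim\eps_n^2$
in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Known design.} $\hT=T$ and $\widehat f=\fpl$.
\item \textbf{Unpaired samples.} Assumption~\ref{ass:stage1} holds,
$\delta_m\le\eps_n^{1+\eta_0/\oa}$ and $\widehat f=\fpl$.
\item \textbf{One sample split in halves.} Assumption~\ref{ass:stage1} holds, $m=n$,
$\widehat f=\fco$ and
\begin{equation}\label{eq:single}
  \frac{\zeta\eta_0}{\oa}<2+\frac1\alpha+\frac1\beta .
\end{equation}
\end{enumerate}
\end{corollary}

We now turn to optimality. For a design $P$, let
\[
  \mathfrak M_n(P):=\inf_{\widehat f}\ \sup\ \E\norm{\widehat f-f_0}^2 .
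\]
The supremum runs over all $f_0$ and all laws of $(Y,X,Z,O)$ with design $P$ that satisfy
\eqref{eq:model} and Assumption~\ref{ass:target}. The infimum runs over all estimators that know
$P$ and observe $n$ copies of $(Y,X,Z,O)$. A lower bound on $\mathfrak M_n(P)$ therefore applies to
all three cases of Corollary~\ref{cor:rates}, whatever the value of $m$.

\begin{theorem}\label{th:lower}
The following hold for all sufficiently large $n$.
\begin{enumerate}[label=(\roman*)]
\item If $\eta_0=\eta_1$, then $\mathfrak M_n(P)\asymp\eps_n^2$ for every design $P$ satisfying
Assumptions~\ref{ass:dens} and~\ref{ass:link}.
\item Let $\eta_0>\eta_1$, let $(e_j)$ be the trigonometric basis, and let $c_0$ and $c_1$ exceed a
constant that depends only on $d_x,\eta_0,\eta_1$. Let $\mathcal P$ be the set of designs that
satisfy Assumptions~\ref{ass:dens} and~\ref{ass:link} and have an injective $T$. Then
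\[
  \sup_{P\in\mathcal P}\mathfrak M_n(P)\asymp
  \begin{cases}\eps_n^2&\text{if }\alpha>\eta_0-\eta_1,\\ 1&\text{if }\alpha\le\eta_0-\eta_1.\end{cases}
\]
\end{enumerate}
\end{theorem}
The lower bound in (ii) does not rely on an irregular first stage. If $d_z=d_x$ and $(b_l)$ is
trigonometric, the designs in its proof satisfy Assumption~\ref{ass:stage1} with $\gamma=\eta_1$
and every $r$.

The next result shows that the order of inversion and smoothing matters. Consider series
two-stage least squares in the ideal situation where the first stage and the Gram matrix are
known:
\[
  \widetilde f_{J,K}:=\arg\min_{g\in\mathcal R(P_JQ_K)}
  \Big\{\E\big[(\T g)(Z,O)^2\big]-\frac2n\sum_{i=1}^nY_i\,(\T g)(Z_i,O_i)\Big\}.
\]

\begin{proposition}\label{prop:ls}
Let $d_x=d_z=d_o=1$ and $\eta_0=\eta_1=\eta$. Let $(e_j)$ and $(b_l)$ be the trigonometric basis
and $(w_k)$ the cosine basis. For all $n,J,K\ge1$ there is a law satisfying
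Assumptions~\ref{ass:target}--\ref{ass:link}, and Assumption~\ref{ass:stage1} with $\gamma=\eta$
and any given $r$, such that
\[
  \E\norm{\widetilde f_{J,K}-f_0}^2\gtrsim n^{-2/\kappa_{\rm up}} .
\]
The constants $c_p,c_0,c_1,c_2$ of this law do not depend on $n,J,K$.
\end{proposition}

\begin{example}[Equal exponents]
Let $s_x=s_o=s_*$ and $\eta_0=\eta_1=a/d_x$, so that $T$ smooths by $a$ derivatives in $x$. Then
\[
  \frac1\kappa=\frac{s_*}{2s_*+2a+d_x+d_o},\qquad
  \frac1{\kappa_{\rm up}}=\frac{s_*}{2s_*+2a+d_x+d_o+ad_o/s_*}.
\]
For $s_*=d_x=1$, $a=2$ and $d_o=4$, the rate improves from $n^{-1/19}$ to $n^{-1/11}$. If
$\gamma=\eta_1$, condition \eqref{eq:single} reads $r>ad_o/(2s_*+d_o)$, which holds whenever
$r\ge a$.
\end{example}

\begin{example}[Unequal exponents]
For $\alpha=\beta=\eta_0=2$ and $\eta_1=1$, the earlier lower and upper bounds are $n^{-1/4}$ and
$n^{-2/17}$. The minimax rate is $n^{-1/7}$.
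\end{example}

\begin{remark}\label{rem:euclid}
Suppose that $f_0$ is the restriction of a bounded Besov function on $\R^{d_x+d_o}$. Suppose also
that Assumption~\ref{ass:link} holds with $P_J$ replaced by the Fourier cut-off to
$\{|\xi|\le J^{1/d_x}\}$ on $\R^{d_x}$, the norms being those of the restrictions to the cube. Take
for $B$ the multiplier $(1+|\xi|)^{d_x}$ on $L^2(\R^{d_x}\times E_O)$, let $S$ act on restrictions
in \eqref{eq:R}, and restrict $R_Sy$ to the cube. The proof of Proposition~\ref{prop:reg} uses $B$
only through Lemma~\ref{lem:tik} and \eqref{eq:trunc}, which remain valid. With wavelet bases in
\eqref{eq:step}, Theorem~\ref{th:upper} and Corollary~\ref{cor:rates} follow unchanged.
\end{remark}

Without identification the upper bound persists, at the price of a more accurate first stage.

\begin{corollary}\label{cor:nonid}
Let Assumptions~\ref{ass:target}, \ref{ass:dens} and~\ref{ass:nonid} hold, suppose that
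$f^\dagger\in\F$, and use \eqref{eq:tuning}. On the event $\{\norm{\hT-T}\le\lambda\eps_n\}$,
\[
  \E\big[\norm{\fpl-f^\dagger}^2\,\big|\,\hT\big]\lesssim\eps_n^2 .
\]
\end{corollary}

\section{Conclusion}\label{sec:concl}
The exponent $\kappa$ is a sum of two parts. The part $2+1/\alpha+1/\beta$ is that of anisotropic
regression without endogeneity. The part $2\eta_0/\oa$ is the cost of the inversion, and it does not
involve the covariates. The interaction between ill-posedness and covariates in
$\kappa_{\rm up}$ is thus avoidable. It is incurred by series least squares, and it disappears when
the inversion is carried out in a Hilbert scale that leaves the covariates alone.

Several questions are left open. Our tuning depends on $\alpha,\beta,\eta_0,\eta_1$, and we do not
know whether adaptation is possible under Assumption~\ref{ass:link} alone. We do not claim that
the first-stage requirements in Corollaries~\ref{cor:rates} and~\ref{cor:nonid} are necessary.
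Finally, Proposition~\ref{prop:ls} concerns series estimators and does not give a lower bound for
the Gaussian kernel estimator of \cite{Shen}.

\appendix

\section{Regularisation in Hilbert scales}\label{app:scale}
For a bounded $S:H\to G$, set $N_S(v)^2:=\norm{Sv}^2+\lambda\norm v_s^2$. This is an equivalent
Hilbert norm on $H_s$, so the minimiser in \eqref{eq:R} exists and is unique.

\begin{lemma}\label{lem:tik}
For $y\in G$ and $v\in H_s$, we have $N_S(R_Sy)\le\norm y$ and
$N_S(v-R_SSv)\le\lambda^{1/2}\norm v_s$.
\end{lemma}
\begin{proof}
Let $\langle\cdot,\cdot\rangle_S$ be the inner product of $N_S$. The minimiser is characterised by
\begin{equation}\label{eq:normal}
  \langle R_Sy,w\rangle_S=\langle y,Sw\rangle\qquad\text{for all }w\in H_s .
\end{equation}
Taking $w=R_Sy$ gives the first bound. Equation \eqref{eq:normal} also gives
$\langle v-R_SSv,w\rangle_S=\lambda\langle v,w\rangle_s$, and taking $w=v-R_SSv$ gives the second.
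\end{proof}

For $v\in H_s$ and $f\in\F$ we will use
\begin{equation}\label{eq:trunc}
  \norm{v-P_\Lambda v}\le\Lambda^{-s}\norm v_s,\qquad
  \norm{f-P_\Lambda f}\lesssim\Lambda^{-\alpha},\qquad
  \norm{P_\Lambda f}_s\lesssim\Lambda^{s-\alpha}.
\end{equation}
The first two bounds follow from the definitions. The third holds because $s>\alpha$ and
\[
  \norm{P_\Lambda f}_s^2\le\norm f^2+\sum_{i\ge0:\,2^i<\Lambda}2^{2s(i+1)}\norm{f-P_{2^i}f}^2 .
\]

\subsection{Proof of Proposition \ref{prop:reg}}
Let $v\in H_s$. Apply \eqref{eq:L} to $P_\Lambda v$ and \eqref{eq:U} to $v-P_\Lambda v$. Together
with \eqref{eq:trunc} and $\eta_0\ge\eta_1$, this gives
\[
  \norm v\le c_0\Lambda^{\eta_0}\norm{Tv}+(c_0c_1\Lambda^{\eta_0-\eta_1}+1)\Lambda^{-s}\norm v_s
  \le C_1\Lambda^{\eta_0}N_T(v),
\]
with $C_1:=c_0+c_0c_1+1$. Set $c_*:=1/(8C_1)$. Since $N_T(v)\le N_S(v)+\norm{S-T}\norm v$, we can
absorb the last term and obtain
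\begin{equation}\label{eq:coercive}
  \norm v\le2C_1\Lambda^{\eta_0}N_S(v)\qquad\text{for all }v\in H_s .
\end{equation}
By Lemma~\ref{lem:tik}, $\norm{R_S}\le2C_1\Lambda^{\eta_0}$. This proves the first two claims.

For the third we use the decomposition of \cite{BVB}. With $v:=P_\Lambda f$,
\[
  R_SSf-f=R_SS(f-v)+(R_SSv-v)+(v-f).
\]
By \eqref{eq:U} and \eqref{eq:trunc},
\[
  \norm{S(f-v)}\le(c_1\Lambda^{-\eta_1}+c_*\Lambda^{-\eta_0})\norm{f-v}\lesssim\Lambda^{-\eta_1-\alpha},
\]
so the first term has norm $\lesssim\Lambda^{-\oa}$. By \eqref{eq:coercive}, Lemma~\ref{lem:tik} and
\eqref{eq:trunc}, the second has norm
$\lesssim\Lambda^{\eta_0}\Lambda^{-s-\eta_1}\Lambda^{s-\alpha}=\Lambda^{-\oa}$. The third has norm
$\lesssim\Lambda^{-\alpha}\le\Lambda^{-\oa}$. \qed

\subsection{Proof of Proposition \ref{prop:sel}}
For $v\in W$, splitting $v$ at level $\Lambda$ gives
\begin{equation}\label{eq:coerciveW}
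  \norm v\le\Lambda^\eta\norm{B^{-\eta}v}+\Lambda^{-s}\norm v_s\lesssim\Lambda^\eta N_T(v).
\end{equation}
Taking $w\in\mathcal N(T)\cap H_s$ in \eqref{eq:normal} shows that $\mathcal R(R_T)\subseteq W$.
Hence $\norm{R_T}\lesssim\Lambda^\eta$ by Lemma~\ref{lem:tik}. Note also that $T\Pi=T$ and
$N_T(\Pi v)\le N_T(v)$ on $H_s$.

Set $v_\Lambda:=P_\Lambda f_0$. For $\Lambda\le\Lambda'\le2\Lambda$, \eqref{eq:U} and
\eqref{eq:trunc} give $N_T(v_{\Lambda'}-v_\Lambda)\lesssim\Lambda^{-\eta-\alpha}$. By
\eqref{eq:coerciveW}, $\norm{\Pi v_{\Lambda'}-\Pi v_\Lambda}\lesssim\Lambda^{-\alpha}$. Summing over
dyadic scales shows that $f^\dagger$ exists and that
$\norm{\Pi v_\Lambda-f^\dagger}\lesssim\Lambda^{-\alpha}$. Moreover,
$Tf^\dagger=\lim Tv_\Lambda=Tf_0$. Finally,
\[
  R_TTf_0-\Pi v_\Lambda=R_TT(f_0-v_\Lambda)+(R_TT\Pi v_\Lambda-\Pi v_\Lambda).
\]
Both terms lie in $W$ and, by Lemma~\ref{lem:tik}, have $N_T$-norm
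$\lesssim\Lambda^{-\eta-\alpha}$. Thus $\norm{R_TTf_0-f^\dagger}\lesssim\Lambda^{-\alpha}$. In
particular $f^\dagger=\lim_{\Lambda\to\infty}R_TTf_0$ depends only on $Tf_0$. \qed

\section{Least favourable designs}\label{app:design}
In this appendix $d:=d_x=d_z$ and $\eta_0>\eta_1$. We identify $E_X$ and $E_Z$ with the torus and
use the real trigonometric basis on both. The frequency $\xi\in\mathbb Z^d$ of $e_j$ satisfies
$1+|\xi|\asymp j^{1/d}$. The \emph{spectrum} of a function is the support of its Fourier
coefficients in $x$. Set
\[
  a_0:=d\eta_0,\quad a_1:=d\eta_1,\quad \mu:=a_0-a_1,\quad
  \Xi_\nu:=\{\xi\in\mathbb Z^d:\nu\le|\xi|\le2\nu,\ \xi_1\text{ odd}\}.
\]
We construct an operator for which a signal at frequency $\nu$ can be almost cancelled by adding
small modulated copies of it, at frequencies up to some $\omega\ge\nu$.

\begin{lemma}\label{lem:design}
Let $\nu\ge1$ be an integer and $\omega\ge\nu$. There is a design with $p_{XO}=p_{ZO}=1$ and
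injective $T$ that satisfies Assumption~\ref{ass:link}, and Assumption~\ref{ass:stage1} with
$\gamma=\eta_1$ and every $r$. There is also a function $u_\omega$ of $x$, with
$\norm{u_\omega}_\infty\lesssim1$, such that every $g\in H$ with spectrum in $\Xi_\nu$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $\norm{u_\omega g}\ge\norm g$ and $\norm{T(u_\omega g)}\lesssim\omega^{-a_0}\norm g$;
\item the part of $u_\omega g$ at frequencies $1+|\xi|\ge t$ has norm $\lesssim\norm g$ if
$t\le4\nu$, has norm $\lesssim t^{-\mu}\norm g$ if $t>4\nu$, and vanishes if $t>4\omega$.
\end{enumerate}
All constants depend only on $d,\eta_0,\eta_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the operator.} Let $D$ be the Fourier multiplier $(1+4\pi^2|\xi|^2)^{-a_1/2}$. Let
$\chi:\R^d\to[0,1]$ be smooth and radial, equal to $1$ on $\{1\le|\xi|\le2\}$ and supported in
$\{1/2<|\xi|<3\}$. Let $\Delta$ be the multiplier $\chi(\xi/\nu)$. With $\nu_l:=8^l\nu$, set
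\[
  u(x):=1-\omega^{-a_0}+\sum_{l\ge1}\nu_l^{-\mu}\cos(2\pi\nu_lx_1),\qquad
  u_\omega(x):=1+\sum_{l\ge1:\,\nu_l\le\omega}\nu_l^{-\mu}\cos(2\pi\nu_lx_1).
\]
Both are bounded uniformly in $\nu$ and $\omega$. Let $\iota:=(1,0,\dots,0)$. The closed balls of
radius $3\nu$ centred at $0$ and at $\pm\nu_l\iota$, $l\ge1$, are pairwise disjoint.

Let $(E_\pm f)(x):=\frac12\big(f(x)\pm f(x+\iota/2)\big)$. These are the orthogonal projections onto
the frequencies with $\xi_1$ even and odd, respectively. They commute with $D$, with $\Delta$, and
with multiplication by $u$, because each $\nu_l$ is even. For a small constant $\vartheta>0$, define
\[
  T_0:=DE_++\vartheta D(\Id-u\Delta)E_- .
\]

\emph{Step 2: the kernel of $T_0$ is a probability density.} Write $|x|$ for the distance to $0$ on
the torus. The operator $D$ is convolution with the periodised Bessel kernel $q$. This kernel is
positive and has integral one. It is comparable to $|x|^{a_1-d}$, to $\ln(e+1/|x|)$ or to $1$,
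according as $a_1<d$, $a_1=d$ or $a_1>d$ \cite[Section~1.2]{Grafakos}. By Poisson summation, the
convolution kernel $k$ of $\Delta$ satisfies $|k(x)|\lesssim\nu^d(1+\nu|x|)^{-d-1}$.

We claim that $\int q(y)|k(x-y)|\,dy\lesssim q(x)$. On $\{|y|\ge|x|/2\}$ we have
$q(y)\lesssim q(x)$, and $\int|k|\lesssim1$. On $\{|y|<|x|/2\}$ we have $|k(x-y)|\lesssim|x|^{-d}$,
and the integral of $q$ over this set is $\lesssim|x|^dq(x)$. This proves the claim.

It follows that the kernel of $D(\Id-u\Delta)$ is bounded in absolute value by $Cq(z-x)$. The
kernel of $D(\Id-u\Delta)E_-$ is therefore bounded by $C$ times
\[
  \tfrac12\big(q(z-x)+q(z-x-\iota/2)\big),
\]
which is the kernel of $DE_+$. Thus $T_0$ has a nonnegative kernel for $\vartheta:=1/C$. Since
$E_-$ commutes with the other factors and annihilates constants, $T_01=T_0^*1=1$. The kernel is
hence the density of a pair $(X,Z)$ with uniform marginals. Let $O$ be uniform and independent of
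$(X,Z)$. Then $T_o=T_0$ for every $o$, and it suffices to verify the remaining claims for functions
of $x$. As $T_0$ is $D$ composed with a uniformly bounded operator,
$\norm{(\Id-S_L)T_0}\lesssim L^{-\eta_1}$. Assumption~\ref{ass:stage1} will therefore follow from
\eqref{eq:U}.

\emph{Step 3: condition \eqref{eq:U}.} Let $f$ have spectrum in $\{1+|\xi|\ge t\}$. Then
$\norm{DE_\pm f}\lesssim t^{-a_1}\norm f$. The function $g:=\Delta E_-f$ vanishes unless
$t\le4\nu$. In that case $ug$ has spectrum in $\{|\xi|\ge\nu/2\}$, so that
$\norm{D(ug)}\lesssim\nu^{-a_1}\norm f\lesssim t^{-a_1}\norm f$. Taking $t\asymp J^{1/d}$ gives
\eqref{eq:U}.

\emph{Step 4: condition \eqref{eq:L}.} Let $f$ have spectrum in $\{|\xi|\le t\}$, with $t\ge1$. The
functions $T_0E_+f$ and $T_0E_-f$ are orthogonal, and
$\norm{E_+f}\lesssim t^{a_1}\norm{T_0E_+f}$. We may thus assume that $f=E_-f$. Set $g:=\Delta f$
and $y:=f-ug$, so that $T_0f=\vartheta Dy$.

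If $t\le\nu/2$, then $g=0$. Otherwise let $l\ge1$ be the least integer with $\nu_l>t+3\nu$, and note
that $\nu_l\le56t$. On the ball of radius $3\nu$ around $\nu_l\iota$, the coefficients of $f$ vanish
and those of $y$ are the shifted coefficients of $-\frac12\nu_l^{-\mu}g$. In both cases,
\[
  \norm{Dy}\gtrsim t^{-a_1-\mu}\norm g=t^{-a_0}\norm g .
\]
Since $f$ is the projection of $y+ug$ onto $\{|\xi|\le t\}$, we conclude that
\[
  \norm f\lesssim t^{a_1}\norm{Dy}+\norm g\lesssim t^{a_0}\norm{T_0f}.
\]
Taking $t\asymp J^{1/d}$ gives \eqref{eq:L}.

\emph{Step 5: injectivity.} If $T_0f=0$, then $E_+f=0$ and $f=ug$ with $g=\Delta f$. Applying
$\Delta$ gives $g=(1-\omega^{-a_0})\Delta g$. Since $\norm\Delta\le1$, we get $g=0$ and hence $f=0$.

\emph{Step 6: properties (a) and (b).} Let $g$ have spectrum in $\Xi_\nu$ and set $f:=u_\omega g$.
Then $f=E_-f$ and $\Delta f=g$, so $\norm f\ge\norm g$. Furthermore,
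\[
  \norm{T_0f}=\vartheta\norm{D((u_\omega-u)g)}\lesssim
  \Big(\omega^{-a_0}+\sum_{\nu_l>\omega}\nu_l^{-\mu-a_1}\Big)\norm g\lesssim\omega^{-a_0}\norm g .
\]
The first bound in (b) follows from $\norm{u_\omega}_\infty\lesssim1$. If $t>4\nu$, only the terms
of $u_\omega$ with $t/2\le\nu_l\le\omega$ contribute. Summing their coefficients gives the other
two claims.
\end{proof}

\section{Practical implementation}\label{app:impl}
The criterion in \eqref{eq:R} is an integral over $o$, so it is minimised separately at each $o$.
For the estimator of Stage~1, $\hR$ therefore acts through the $L\times L$ matrices
\[
  \hR_o=\big(\hT_o^\top\hT_o+\lambda\operatorname{diag}(1^{2s},\dots,L^{2s})\big)^{-1}\hT_o^\top .
\]
Let $\rho_{ij}$ be the $j$-th coordinate of $\hR_{O_i}\mathbf b(Z_i)$, with $\rho_{ij}:=0$ for $j>L$.
Then $(\hR^*\varphi_{jk})(Z_i,O_i)=\rho_{ij}w_k(O_i)$, and
\[
  \fpl(x,o)=\Big[\sum_{j\le J}e_j(x)\sum_{k\le K}w_k(o)\,\frac1n\sum_{i=1}^nY_i\rho_{ij}w_k(O_i)\Big]_M .
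\]
One thus solves a ridge system at each $O_i$, and then smooths the pseudo-outcomes $Y_i\rho_{ij}$ in
the covariates.

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem \ref{th:upper}}
We condition on $\hT$ throughout and first analyse a single step.

\begin{lemma}\label{lem:step}
Let Assumptions~\ref{ass:target} and~\ref{ass:dens} hold. For every $f\in\F$ and every fixed $g$
with $\norm g_\infty\le M$,
\[
  \E\norm{\Gamma_I(g)-f}^2\le
  \Big(MJ^{-\alpha}+MK^{-\beta}+\norm{\hR\hT f_0-f}+\delta\norm{\hR}\norm{f_0-g}\Big)^2
  +\frac{C_2JK\norm{\hR}^2}{|I|},
\]
where $C_2:=c_p(2\sigma^2+8M^2)$.
\end{lemma}
\begin{proof}
Let $\widetilde g$ be the function in \eqref{eq:step} before clipping. Since $\norm f_\infty\le M$,
we have $\norm{\Gamma_I(g)-f}\le\norm{\widetilde g-f}$. By \eqref{eq:model} and \eqref{eq:T},
\[
  \E\big[(Y-g(X,O))(\hR^*\varphi_{jk})(Z,O)\big]=\langle\hR T(f_0-g),\varphi_{jk}\rangle .
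\]
Therefore
\[
  \E\widetilde g=P_JQ_K\hR\big(\hT g+T(f_0-g)\big)
  =P_JQ_K\big(\hR\hT f_0+\hR(T-\hT)(f_0-g)\big).
\]
As $\norm{f-P_JQ_Kf}\le MJ^{-\alpha}+MK^{-\beta}$, the first term of the claim bounds
$\norm{\E\widetilde g-f}^2$. Next, $\E[(Y-g(X,O))^2\mid Z,O]\le2\sigma^2+8M^2$. The coefficient of
$\varphi_{jk}$ in $\widetilde g$ thus has variance at most $C_2\norm{\hR^*\varphi_{jk}}^2/|I|$.
Summing over the $JK$ coefficients gives the second term.
\end{proof}

Take $f=f_0$ and set
\[
  b:=MJ^{-\alpha}+MK^{-\beta}+\norm{\hR\hT f_0-f_0},\qquad V:=C_2JK\norm{\hR}^2 .
\]
Proposition~\ref{prop:reg} with $S=\hT$ gives
\[
  b\lesssim J^{-\alpha}+K^{-\beta}+\Lambda^{-\oa},\qquad V\lesssim JK\Lambda^{2\eta_0},\qquad
  \delta\norm{\hR}\lesssim\delta\Lambda^{\eta_0},\qquad\delta\norm{\hR}\le\tfrac14 .
\]
The bound for $\fpl$ is Lemma~\ref{lem:step} with $g=0$.

For $\fco$, set $\varrho_t:=\E\norm{f^{(t)}-f_0}^2$. The function $f^{(t-1)}$ is bounded by $M$ and
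independent of the batch $I_t$, which has $2^{t-1}$ elements. Applying Lemma~\ref{lem:step}
conditionally on $f^{(t-1)}$ gives
\[
  \varrho_t\le2b^2+\tfrac18\varrho_{t-1}+2^{1-t}V .
\]
Since $\varrho_0\le M^2$, iteration yields
$\varrho_\tau\le8^{-\tau}M^2+\frac{16}7b^2+\frac43\,2^{1-\tau}V$. The claim follows from
$2^\tau>n/2$. \qed

\subsection{Proof of Proposition \ref{prop:stage1}}
We have $\norm{\hT-T}\le\sup_o\norm{\hT_o-T_o}$, and $\norm{\pi_{C,q}}_\infty\lesssim h^{-d_o/2}$ by
scaling.

\emph{Bias.} For $o\in C$,
\[
  \E\hT_o=S_L\Big(\int_C\sum_q\pi_{C,q}(o)\pi_{C,q}(o')\,T_{o'}\,do'\Big)P_L .
\]
The kernel in this integral is $\lesssim h^{-d_o}$ and reproduces the polynomial $\wp_o$, which
satisfies $\wp_o(o)=T_o$. Hence $\norm{\E\hT_o-T_o}\lesssim h^r+L^{-\gamma}\lesssim\delta_m$.

\emph{Stochastic error.} We use the matrix Bernstein inequality \cite[Theorem~1.6]{Tropp}. It states
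that i.i.d.\ centred $L\times L$ matrices $A_i$ with $\norm{A_i}\le a$ and
$\max\{\norm{\E A_iA_i^\top},\norm{\E A_i^\top A_i}\}\le v$ satisfy
\[
  \mathbb P\Big(\Big\lVert\sum_{i=1}^mA_i\Big\rVert\ge t\Big)\le
  2L\exp\Big(-\frac{t^2/2}{mv+at/3}\Big).
\]
Let $A:=\pi_{C,q}(O)\mathbf b(Z)\mathbf e(X)^\top$. By \eqref{eq:basis},
$\norm A\lesssim Lh^{-d_o/2}$, and by Assumption~\ref{ass:dens},
\[
  \E AA^\top\preceq c_bL\,\E\big[\pi_{C,q}(O)^2\mathbf b(Z)\mathbf b(Z)^\top\big]\preceq c_bc_pL\,\Id .
\]
The same bound holds for $\E A^\top A$. Centring at most doubles the bound on the norm and
decreases both second moments. There are $\lesssim h^{-d_o}$ pairs $(C,q)$, and
$Lh^{-d_o}\lesssim\delta_m^{-\zeta}\le m$. By a union bound, with probability at least $1-1/m$,
\[
  \sup_o\norm{\hT_o-\E\hT_o}\lesssim h^{-d_o/2}\max_{C,q}\norm{\widehat A_{C,q}-\E\widehat A_{C,q}}
  \lesssim\sqrt{\frac{Lh^{-d_o}\ln m}{m}}+\frac{Lh^{-d_o}\ln m}{m}\lesssim\delta_m .
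\]
This proves the claim. \qed

\subsection{Proof of Corollary \ref{cor:rates}}
Under \eqref{eq:tuning}, $JK\Lambda^{2\eta_0}/n\asymp\eps_n^{2-\kappa}/n=\eps_n^2$, and the other
three terms of Theorem~\ref{th:upper} are at most $\eps_n^2$. This proves (i).

The loss is always at most $4M^2$, so we may assume that $n$ is large. For the same reason, the
exceptional event of Proposition~\ref{prop:stage1} contributes at most $4M^2/m$. In case (ii) we
have $1/m\le\delta_m^2\le\eps_n^2$, and outside the exceptional event
$\delta\Lambda^{\eta_0}\lesssim\eps_n\to0$. In case (iii) we have $1/m\le\eps_n^2$, and
\eqref{eq:single} is equivalent to $1/(2+\zeta)>\eta_0/(\oa\kappa)$. Hence
$\delta_n\Lambda^{\eta_0}\to0$. In both cases Theorem~\ref{th:upper} applies and gives the
claim. \qed

\subsection{Proof of Theorem \ref{th:lower}}
The upper bounds follow from Corollary~\ref{cor:rates}(i), or from the estimator $0$ if $\oa\le0$.

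For the lower bounds we use the reduced form, as in \cite{CR}. Given a design and $f\in\F$ with
$\norm f_\infty\le\sigma/2$, let $Y$ be $(\T f)(Z,O)$ plus an independent centred Gaussian variable
of variance $\sigma^2/4$. Then \eqref{eq:model} and Assumption~\ref{ass:target} hold with $f_0=f$.
The law $\mathbb P_f$ of $n$ observations satisfies
\begin{equation}\label{eq:KL}
  \mathrm{KL}(\mathbb P_f,\mathbb P_0)=\frac{2n}{\sigma^2}\E\big[(\T f)(Z,O)^2\big]
  \le\frac{2c_pn}{\sigma^2}\norm{Tf}^2 .
\end{equation}

\begin{lemma}\label{lem:fano}
Let $\oa>0$, $\eps:=\eps_n$ and $A\ge1$, and let $P$ satisfy Assumption~\ref{ass:dens}. Let
$\mathcal J$ be a set of at least $\eps^{-1/\alpha}/A$ integers in $[1,A\eps^{-1/\alpha}]$, and set
\[
  \mathcal E:=\operatorname{span}\{\varphi_{jk}:j\in\mathcal J,\ k\le\lceil\eps^{-1/\beta}\rceil\}.
\]
Suppose that a function $u$ of $x$ with $\norm u_\infty\le A$ satisfies, for all $g\in\mathcal E$
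and $J\ge1$,
\[
  \norm{ug}\ge\norm g,\qquad \norm{T(ug)}\le A\eps^{\eta_0/\oa}\norm g,\qquad
  \eps\norm{(\Id-P_J)(ug)}\le AJ^{-\alpha}\norm g .
\]
Then $\mathfrak M_n(P)\ge c\eps^2$ for $n\ge n_0$, where $c>0$ and $n_0$ depend only on $A$ and the
constants in the assumptions.
\end{lemma}
\begin{proof}
Let $N:=\dim\mathcal E\asymp\eps^{-1/\alpha-1/\beta}$. For $\theta\in\{-1,1\}^N$, set
$g_\theta:=\eps N^{-1/2}\sum\theta_{jk}\varphi_{jk}\in\mathcal E$, so that $\norm{g_\theta}=\eps$.

We first select sign vectors for which $g_\theta$ is bounded. Let $\theta$ be uniformly distributed.
By \eqref{eq:basis} and Hoeffding's inequality,
$\mathbb P(|g_\theta(x,o)|>1/2)\le2\exp(-c'\eps^{-2})$ at each point. By \eqref{eq:basis} again, all
the $g_\theta$ are H\"older continuous, with a fixed exponent and a constant polynomial in
$1/\eps$. A union bound over a grid of polynomial size shows that, for $n$ large,
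$\norm{g_\theta}_\infty\le1$ for at least half of all $\theta$. A Hamming ball of radius $N/4$ has at
most $2^Ne^{-N/8}$ elements. Greedy selection therefore gives a set $\Theta$ of such vectors with
\[
  |\Theta|\ge\tfrac12e^{N/8},\qquad \norm{g_\theta-g_{\theta'}}\ge\eps\quad\text{for distinct }
  \theta,\theta'\in\Theta .
\]

Set $f_\theta:=c''ug_\theta$ for a small constant $c''>0$. Since $u$ depends only on $x$, we have
$(\Id-Q_K)f_\theta=0$ for $K\ge\eps^{-1/\beta}$. For smaller $K$ we have
$\norm{f_\theta}\le c''A\eps\le c''AK^{-\beta}$. Together with the hypotheses, this shows that
$f_\theta\in\F$ and $\norm{f_\theta}_\infty\le\sigma/2$ if $c''$ is small. The $f_\theta$ are
$c''\eps$-separated, and by \eqref{eq:KL} and $n=\eps^{-\kappa}$,
\[
  \mathrm{KL}(\mathbb P_{f_\theta},\mathbb P_0)\lesssim(c'')^2n\,\eps^{2+2\eta_0/\oa}\asymp(c'')^2N .
\]
By Fano's inequality \cite[Chapter~2]{Tsybakov}, every test between the $\mathbb P_{f_\theta}$ has
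maximal error probability at least
\[
  1-\frac{\max_\theta\mathrm{KL}(\mathbb P_{f_\theta},\mathbb P_0)+\ln2}{\ln|\Theta|}.
\]
This exceeds $1/2$ for $c''$ small and $n$ large. Applying it to the test that selects the
$f_\theta$ nearest to $\widehat f$ gives $\mathfrak M_n(P)\ge(c''\eps)^2/8$.
\end{proof}

\emph{Part (i).} Here $\oa=\alpha$. Let $J_0:=\lceil\eps_n^{-1/\alpha}\rceil$,
$\mathcal J:=\{J_0+1,\dots,2J_0\}$ and $u:=1$. The second hypothesis of Lemma~\ref{lem:fano} follows
from \eqref{eq:U}. The third holds because $(\Id-P_J)g=0$ for $J\ge2J_0$, while
$\eps_n\lesssim J^{-\alpha}$ for $J<2J_0$.

\emph{Part (ii).} We may assume that $d_z=d_x$. Indeed, unit cubes of different dimensions are
isomorphic as measure spaces, and applying such an isomorphism to $Z$ changes neither membership
of $\mathcal P$ nor $\mathfrak M_n$.

Suppose first that $\oa>0$, and note that $d\oa=d\alpha-\mu$. Take the design of
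Lemma~\ref{lem:design} with
\[
  \nu:=\lceil\eps_n^{-1/(d\alpha)}\rceil,\qquad
  \omega:=\max\{\nu,\eps_n^{-1/(d\oa)}\}\asymp\eps_n^{-1/(d\oa)} .
\]
Let $\mathcal J$ index the basis functions with frequency in $\Xi_\nu$. It has
$\asymp\nu^d\asymp\eps_n^{-1/\alpha}$ elements, all $\lesssim\nu^d$. We apply Lemma~\ref{lem:fano}
with the function $u_\omega$. Its first two hypotheses follow from Lemma~\ref{lem:design}(a), since
$\omega^{-a_0}\le\eps_n^{\eta_0/\oa}$. The third follows from Lemma~\ref{lem:design}(b) with
$t\asymp J^{1/d}$, because
\[
  \eps_n\lesssim t^{-d\alpha}\quad\text{for }t\le4\nu,\qquad
  \eps_nt^{-\mu}\lesssim t^{-d\oa-\mu}=t^{-d\alpha}\quad\text{for }t\le4\omega .
\]

Suppose now that $\oa\le0$, that is, $\mu\ge d\alpha$. Take $\nu:=1$ and $\omega:=n^{1/(2a_0)}$, and
set
\[
  f(x,o):=c\,u_\omega(x)\cos(2\pi x_1)w_1(o).
\]
By Lemma~\ref{lem:design}(b), $f\in\F$ and $\norm f_\infty\le\sigma/2$ for a small constant $c$ that
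does not depend on $n$. By Lemma~\ref{lem:design}(a) and \eqref{eq:KL}, $\norm f\ge c/\sqrt2$ and
$\mathrm{KL}(\mathbb P_f,\mathbb P_0)\lesssim c^2$. For $c$ small, Pinsker's inequality bounds the
total variation distance between $\mathbb P_f$ and $\mathbb P_0$ by $1/2$. Every test between them
then errs with probability at least $1/4$ under one of the two laws, so that
$\mathfrak M_n(P)\gtrsim1$. \qed

\subsection{Proof of Proposition \ref{prop:ls}}
Let $q$ be the kernel of Appendix~\ref{app:design} with $d=1$ and $a_1=\eta$. Let $D_0$ be
convolution with $(1+q)/2$. Then $D_0e_j=\ell_je_j$, with $e_1=1$, $\ell_1=1$,
$\ell_j\asymp j^{-\eta}$, and $\ell_j\le1/2$ for $j\ge2$. Set $J':=\max\{J,2\}$ and consider the
density
\[
  p(x,z,o):=\tfrac12+\tfrac12q(z-x)+\tfrac12\ell_{J'}\cos(\pi o)e_{J'}(x).
\]
It is positive, $p_{ZO}=1$ and $\frac12\le p_{XO}\le\frac32$. Moreover,
\[
  T_o=\big(\Id+\tfrac12\cos(\pi o)\langle\cdot,e_{J'}\rangle e_1\big)D_0 .
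\]
The first factor and its inverse have norm at most $3/2$. Hence $\norm{Tv}\asymp\norm{B^{-\eta}v}$,
which gives Assumption~\ref{ass:link}. Assumption~\ref{ass:stage1} with $\gamma=\eta$ is read off
the same formula. We use the laws $\mathbb P_f$ of the previous proof. Let $\varrho^2$ be the
largest risk of $\widetilde f_{J,K}$ over the three targets
\[
  0,\qquad cJ^{-\alpha}e_{J+1}(x),\qquad cK^{-\beta}w_{K+1}(o),
\]
which are admissible for a small constant $c$. The last two are orthogonal to
$\mathcal R(P_JQ_K)$, so $\varrho\gtrsim\max\{J^{-\alpha},K^{-\beta}\}$. This settles the cases $J=1$
and $K=1$, and we assume from now on that $J,K\ge2$.

\emph{Variance.} Let $\mathbf G$ be the Gram matrix of the $T\varphi_{jk}$, $j\le J$, $k\le K$. Each
diagonal entry of $\mathbf G^{-1}$ is at least the reciprocal of the corresponding entry of
$\mathbf G$. The risk at the target $0$ therefore gives
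\[
  \varrho^2\ge\frac{\sigma^2}{4n}\operatorname{tr}\mathbf G^{-1}
  \ge\frac{\sigma^2}{4n}\sum_{j,k}\norm{T\varphi_{jk}}^{-2}\gtrsim\frac{KJ^{1+2\eta}}n .
\]

\emph{Bias.} For $f=cK^{-\beta}w_{K+1}$, the mean of $\widetilde f_{J,K}$ minimises
$\norm{T(g-f)}$ over $\mathcal R(P_JQ_K)$. Write $g=\sum_{j\le J}\ell_j^{-1}g_j(o)e_j(x)$, with
$g_j\in\mathcal R(Q_K)$. Then
\[
  \norm{T(g-f)}^2=\norm{g_1+\tfrac12\cos(\pi\cdot)g_J-f}^2+\sum_{j=2}^J\norm{g_j}^2 .
\]
Set $y:=\langle g_J,w_K\rangle$. Since $w_k(o)=\sqrt2\cos(\pi(k-1)o)$ for $k\ge2$, we have
$(\Id-Q_K)(\cos(\pi\cdot)g_J)=\frac12yw_{K+1}$. Minimising over all the other coefficients leaves
$(y/4-cK^{-\beta})^2+y^2$, which is least at $y=4cK^{-\beta}/17$. Hence
$\varrho\ge y/\ell_J\gtrsim J^\eta K^{-\beta}$.

We have shown that $J\gtrsim\varrho^{-1/\alpha}$ and $K\gtrsim(J^\eta/\varrho)^{1/\beta}$. Inserting
these into the variance bound gives
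\[
  n\gtrsim\varrho^{-2}KJ^{1+2\eta}\gtrsim
  \varrho^{-2-\frac{1+2\eta}{\alpha}-\frac{\alpha+\eta}{\alpha\beta}}=\varrho^{-\kappa_{\rm up}},
\]
as claimed. \qed

\subsection{Proof of Corollary \ref{cor:nonid}}
Set $A:=TB^{-s}$ and $\widehat A:=\hT B^{-s}$, so that $\norm{\widehat A-A}\le\delta$. Since
$R_T=B^{-s}A^*(AA^*+\lambda)^{-1}$ and $\hR=B^{-s}(\widehat A^*\widehat A+\lambda)^{-1}\widehat A^*$,
\[
  \hR-R_T=B^{-s}(\widehat A^*\widehat A+\lambda)^{-1}
  \big[\widehat A^*(A-\widehat A)A^*+\lambda(\widehat A-A)^*\big](AA^*+\lambda)^{-1}.
\]
The bound $\sqrt t/(t+\lambda)\le1/(2\sqrt\lambda)$ gives
$\norm{\hR-R_T}\le5\delta/(4\lambda)\lesssim\eps_n$. By Proposition~\ref{prop:sel},
$\norm{\hR}\lesssim\Lambda^\eta$, and therefore
$\delta\norm{\hR}\lesssim\lambda\Lambda^\eta\eps_n\le\eps_n$. It follows that
\[
  \norm{\hR\hT f_0-f^\dagger}\le\delta\norm{\hR}\norm{f_0}+\norm{\hR-R_T}\norm{Tf_0}
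  +\norm{R_TTf_0-f^\dagger}\lesssim\eps_n .
\]
Lemma~\ref{lem:step} with $f=f^\dagger$ and $g=0$ concludes the proof. \qed

\end{document}
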